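\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Lang}{\Lambda^+(N)}
\newcommand{\Na}{\mathbb{N}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leqs}{\leq_S}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\guard}{\mathsf{guard}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\lmust}{\lesssim_{\mathit{must}}}

\begin{document}
\title[Full Abstraction for Unbounded Nondeterminism]{Effective Biorders and
Full Abstraction for Unbounded Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the functions definable in a sequential higher-order language
with countable choice, under must testing. They are exactly the hereditarily
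effective monotone functions which have a \emph{computable modulus of
sequentiality}. These functions form a model of Laird's language $\Lang$ which
is fully abstract and universal at all types, and whose definition uses neither
syntax nor a quotient. This solves the problem left open by the failure of full
abstraction for his biorder model.

The proof embeds each type in a product of ordinal chains, in which the steps
between $\omega j$ and $\omega(j+1)$ carry $\Sigma^0_{2j+1}$ information. It
also shows that there is a universal type for each order, and that these types
form a strict hierarchy. So, in contrast to the bounded case, the language has
no universal type.

Finally, we show that some effectivity condition is unavoidable: a single
non-computable first-order function can separate equivalent terms. In
particular, restricting the biorder model to weakly continuous functions does
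not make it fully abstract.
\end{abstract}
\keywords{Countable nondeterminism, Full abstraction, Biorders, Higher-order
computability}
\maketitle

\section{Introduction}
A program with countable choice may be certain to terminate although there is
no bound on the time it takes. Must testing for such programs is not
continuous, so the usual route to full abstraction, through the definability of
finite elements, is closed. Laird \cite{Lai21} studies the problem for $\Lang$,
a typed $\lambda$-calculus with recursion, numerals and choice. He interprets
programs as monotone stable functions on biorders, identifies these functions
with nondeterministic sequential algorithms, and proves full abstraction when
choice is finite. With countable choice, his model of must testing is adequate
but not fully abstract. He shows that definable functions have a further
property, weak continuity, and asks whether it can be completed to a
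characterization of them.

We give a characterization, and with it a fully abstract model. A \emph{modulus}
for a function $F$ at an argument $x$ is a set of calls to $x$ with the
following property: adding divergences to $x$ makes $F$ diverge precisely when
it makes one of these calls diverge, unless $F$ diverged already. Our model
consists, hereditarily, of the monotone functions for which a $\Sigma^1_1$ code
of the value and an enumeration of a modulus can be computed from a code of the
argument. The main result (Theorem~\ref{main}) is that \emph{every element of
this model is denoted by a term, and the model is fully abstract for must
testing of $\Lang$ with countable choice}. There is no restriction on types, and
nothing is added to the language.

Two further results explain why the methods for bounded choice do not extend.
Those methods rest on a universal type, and we show that with countable choice
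there is none (Theorem~\ref{strict}). They also allow the model to contain all
first-order functions, and we show that these already separate equivalent terms
of second order (Theorem~\ref{noneff}). For this reason our functions act on
effective arguments only: we construct a new type structure, and do not carve
out a subset of Laird's.

\subsection{Related Work}
\paragraph*{Extensional Semantics.}
The failure of continuity for countable choice, and its connection with
$\Pi^1_1$ sets, were analysed by Apt and Plotkin \cite{AP86}. The combination of
an extensional and a stable order is due to Berry \cite{Ber78}. A full
abstraction theorem for a biorder model of countable nondeterminism was stated
in \cite{Lai06} and is contradicted by \cite{Lai21}, which is the closest
earlier work. We take from \cite{Lai21} the language, the orientation of the two
orders, explicit divergence at a cell, and the idea of interactions of
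transfinite length. Proving definability through retractions is a method
advocated by Longley \cite{Lon03} and used in \cite{Lai21} for bounded choice.

Our model is built in the manner of the hereditarily effective operations (see
\cite{LN15}). Its moduli are an effective form of the sequentiality indices of
Kahn and Plotkin \cite{KP93}, and are related in spirit to the modulus
functional of \cite{Lon02}. One step in the proof of Proposition~\ref{decomp} is
a relativized form of the argument for the Rice--Shapiro theorem.

\paragraph*{Intensional and Operational Semantics.}
Harmer and McCusker \cite{HM99} gave a fully abstract game semantics for finite
nondeterminism with state. Gowers and Laird \cite{GL18} did so for countable
nondeterminism with state, and also replaced compact definability by
universality. Contexts with state distinguish more than functional ones, so
these results do not apply to $\Lang$. Tsukada and Ong \cite{TO15} give an
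intensional model of nondeterminism without state, and Birkedal, Bizjak and
Schwinghammer \cite{BBS13} give operational logical relations for countable
choice. We know of no earlier extensional characterization of the definable
functions for must testing with countable choice.

\subsection{Outline of the Paper}
Section~\ref{s2} recalls the language and defines the model. Section~\ref{s3}
constructs ordinal chains as retracts of types. Section~\ref{s4} shows that
terms are stable and have computable moduli. Section~\ref{s5} proves the
converse on products of chains. Section~\ref{s6} derives full abstraction,
universality and the two negative results.

From recursion theory we use Post's theorem, the strictness of the arithmetical
hierarchy, the normal form of $\Sigma^1_1$ sets by ill-founded recursive trees,
and the existence of an infinite recursive binary tree with no recursive path
\cite{Rog67}.

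\section{Must Testing and Effective Biorders}\label{s2}
\subsection{Operational Semantics}
The types of $\Lang$ are $V::=N\mid T$, where $T::=o\mid V\to T$ are the
\emph{pointed} types. The \emph{order} of $V_1\to\dots\to V_k\to o$ is the least
natural number exceeding the orders of the pointed $V_i$. Terms are those of the
simply typed $\lambda$-calculus with $\mathtt 0$ and $\mathtt{suc}$ on $N$,
tests $\mathtt{Eq}(m,n):o\to o\to o$, constants $\mho,\Omega:o$, binary choice
$+$ on $o$, countable choice $?:(N\to o)\to o$, and $\Y:(T\to T)\to T$. Terms of
type $o$ reduce at the head:
\begin{gather*}
(\lambda x.M)L\vec L\to M[L/x]\vec L,\qquad \Y M\vec L\to M(\Y M)\vec L,\qquad
\Omega\to\Omega,\\
M_0+M_1\to M_i\quad(i=0,1),\qquad ?M\to M\mathtt n\quad(n\in\Na),
\end{gather*}
and $\mathtt{Eq}(\mathtt m,\mathtt n)M_0M_1$ reduces to $M_0$ if $m=n$ and to
$M_1$ otherwise. A term of type $o$ whose free variables are pointed is $\mho$,
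or has a variable at its head, or has reducts. In the last case the reducts
commute with substitution.

Let $\Sigma=\{0\sqsubset1\}$. For a closed term $M:o$, put $|M|=1$ if $M$ has an
infinite reduction, and $|M|=0$ otherwise. Thus $|M|=0$ means that $M$ must
converge, and its reduction tree then has an ordinal \emph{rank}. We write
$M\lmust M'$ if $|C[M]|=0$ implies $|C[M']|=0$ for all program contexts $C$. For
closed terms of pointed type, let $M\sqsubseteq M'$ if
$|M\vec a|\sqsubseteq|M'\vec a|$ for all closed arguments $\vec a$, and let
$\simeq$ be the associated equivalence. On numerals both are equality. As in
\cite{Lai21}, higher in the extensional order means more divergent.

The first part of the next lemma is Milner's context lemma \cite{Mil77}.

\begin{lem}\label{context}\leavevmode
\begin{enumerate}
\item If $\vec a\sqsubseteq\vec b$ then $M[\vec a]\sqsubseteq M[\vec b]$.
\item If $a_n\sqsubseteq F a_{n+1}$ for all $n\in\Na$ then $a_0\sqsubseteq\Y F$.
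The sequence $(a_n)$ need not be computable.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) we may assume $M:o$, and show by induction on the rank of $M[\vec b]$
that $|M[\vec b]|=0$ implies $|M[\vec a]|=0$. If $M$ has no head variable, apply
the hypothesis to its reducts. If $M=x_i\vec L$, apply that case to $b_i\vec L$.
We get $|b_i\vec L[\vec a]|=0$, and hence $|a_i\vec L[\vec a]|=0$.

For (2), let $\sigma$ send every variable $x_n$ to $\Y F$, and let $\rho$ send
$x_n$ to $a_n$. We show in the same way that $|M\sigma|=0$ implies $|M\rho|=0$.
If $M=x_n\vec L$, then $(Fx_{n+1}\vec L)\sigma$ is a reduct of $M\sigma$. So
$|Fa_{n+1}\vec L\rho|=0$, and hence $|a_n\vec L\rho|=0$.
\end{proof}

So for closed terms $M\lmust M'$ if and only if $M'\sqsubseteq M$, and $\Y F$ is
the greatest fixed point of $F$. Let $\Tm_V$ be the set of closed terms of type
$V$ modulo $\simeq$. We identify $\Tm_o$ with $\Sigma$ and usually omit the
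bars.

Total recursive functions can be programmed in continuation-passing style from
$\Y$, $\mathtt{suc}$ and $\mathtt{Eq}$. We therefore use codes for finite data
freely. With $?$ we can also write, for any r.e.\ relation $Z$ and term $M$ of
pointed type, a term for the pointwise join
$\bigsqcup\{M(\vec m,\vec n)\mid Z(\vec m,\vec n)\}$ with parameters $\vec m$.

\subsection{Moduli of Sequentiality}
Say that a number $a$ \emph{codes} $1\in\Sigma$ if the $a$th r.e.\ binary
relation on $\Na$ has an infinite path from $0$, and that it codes $0$
otherwise. For each type $V$ we define a set $E_V$, an extensional order
$\sqsubseteq$, a stable order $\leqs$, and numerical \emph{names} for the
elements.

\begin{defi}\label{model}
Let $E_N=\Na$, with both orders discrete and each number naming itself. For
$T=V_1\to\dots\to V_k\to o$, let $E_T^*=E_{V_1}\times\dots\times E_{V_k}$, with
orders and names taken componentwise.
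\begin{itemize}
\item A \emph{call} is a pair $q=(i,y)$ with $V_i$ pointed and $y\in E_{V_i}^*$.
For $x\in E_T^*$ we write $x\cdot q$ for $x_i(y)$.
\item A \emph{modulus} for $F:E_T^*\to\Sigma$ at $x$ is a set $\mathcal Q$ of
calls such that
\[F(x')=F(x)\sqcup\bigsqcup_{q\in\mathcal Q}x'\cdot q
\qquad\text{for all }x'\leqs x.\]
\item A \emph{name} for $F$ is an index of an algorithm which, given any name of
any $x\in E_T^*$, returns a code for $F(x)$ and an r.e.\ index of a set of names
of calls which form a modulus for $F$ at $x$.
\end{itemize}
$E_T$ is the set of $\sqsubseteq$-monotone functions $E_T^*\to\Sigma$ which have
a name. It is ordered pointwise by $\sqsubseteq$, and by Berry's order:
\begin{equation}\label{berry}
F'\leqs F\quad\text{iff}\quad F'(x')=F'(x)\sqcup F(x')\ \text{ for all }
x'\leqs x.
\end{equation}
\end{defi}

Thus $E_o=\Sigma$, with $1\leqs0$. We call the $E_V$ \emph{effective biorders}.
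They are countable, and we impose no completeness condition on them.

\begin{exa}
Countable choice has the modulus $\{(1,n)\mid n\in\Na\}$ at every argument. For
r.e.\ $Z$, let $x_Z=\lambda k.\bigsqcup_{n\in Z}k\,n$. The undefinable function
$h$ of \cite[Section~7]{Lai21} satisfies $h(x_Z,z)=z$ if $Z$ is infinite, and
$h(x_Z,z)=0$ if $Z$ is finite and non-empty. For non-empty $Z$, a modulus for
$h$ at $(x_Z,0)$ contains the call to $z$ if and only if $Z$ is infinite. This
is not an r.e.\ property of indices of $Z$, so $h$ has no name.
\end{exa}

It is not evident that the $E_V$ are closed under the operations of the
language. We work with the $\Tm_V$ until Section~\ref{s6}, where the two
structures are shown to coincide.

\section{Ordinal Chains}\label{s3}
An \emph{object} $A$ is a pointed type together with a definable idempotent
$\epsilon_A$. Its \emph{points} are the classes of closed terms fixed by
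$\epsilon_A$, ordered by $\sqsubseteq$. A map between objects is
\emph{definable} if a term computes it on points. We always take such a term to
apply the idempotents to its input and output. Definable maps are monotone. A
family is \emph{uniformly} definable if one term with numerical parameters
defines it.

Finite products, including the empty one, are handled by terms with several
arguments. The points of the object $\neg A$ are the definable maps
$A\to\Sigma$, and those of $A^\omega$ are the definable sequences in $A$. We
write $A\unlhd B$ if $A$ is a definable retract of $B$. This relation is
preserved by $\neg$, products and $(-)^\omega$, and
$A^\omega\cong A^\omega\times A^\omega\cong(A^\omega)^\omega$.

\subsection{Chains and Schedules}
All ordinals from now on are below $\omega^2$, and $\omega j+k$ has \emph{level}
$j$. Take two copies $\beta$ and $\beta^\bullet$ of each ordinal, in the linear
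order
\[0\sqsubset1\sqsubset\dots\sqsubset\omega\sqsubset\dots\quad
\dots\sqsubset\omega^\bullet\sqsubset\dots\sqsubset1^\bullet\sqsubset0^\bullet.\]
Put $\ell(\beta)=\ell(\beta^\bullet)=\beta$. We think of an element $a$ as
\emph{answering} the cells $\gamma<\ell(a)$. At the cell $\ell(a)$ it
\emph{stops} if $a=\ell(a)$, and \emph{diverges} otherwise. In the first case
$a$ is \emph{total}, and in the second it is a \emph{divergence}. Let
\[C_\alpha=\{\beta\mid\beta\leq\alpha\}\cup\{\beta^\bullet\mid\beta<\alpha\},
\qquad C_\alpha^+=C_\alpha\cup\{\alpha^\bullet\}.\]
\emph{Truncation} onto either chain fixes its elements and sends all others to
$\alpha$.

To compute $\pr fa\in\Sigma$, inspect cell $0$ of $f$, cell $0$ of $a$, cell $1$
of $f$, and so on. The value is $1$ if the first unanswered cell is a
divergence. Explicitly, it records whether $f$ is a divergence when
$\ell(f)\leq\ell(a)$, and whether $a$ is a divergence when $\ell(a)<\ell(f)$.
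Listing the upper sets shows that $f\mapsto\pr f-$ is an order isomorphism from
$C_\alpha^+$ to the monotone maps $C_\alpha\to\Sigma$, and from $C_{\alpha+1}$
to the monotone maps $C_\alpha^+\to\Sigma$. We treat these as identifications
and also write $f(a)$ for $\pr fa$. Note that:
\begin{itemize}
\item $f(\beta)=1$ iff $f$ diverges at a cell $\leq\beta$, and
$f(\beta^\bullet)=1$ iff $f\sqsupset\beta$.
\item $f$ answers $\beta$ iff $f(\beta)=0$ and $f(\beta^\bullet)=1$.
\item $\pr\beta g=\bigsqcup_{\gamma<\beta}g(\gamma)$.
\end{itemize}

A \emph{cell} of $C_\alpha^\omega$ is a pair $(n,\beta)$ with $\beta<\alpha$.
Its level is that of $\beta$, and a sequence $x$ behaves there as $x_n$ does at
$\beta$.

\begin{defi}
A \emph{schedule} $\theta$ on $C_\alpha^\omega$ is a sequence, of ordinal length
$|\theta|$, of finite lists of cells, called its \emph{steps}, such that:
\begin{itemize}
\item every cell listed at step $\xi$ has the same level as $\xi$;
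\item $(n,\beta)$ is listed only after all $(n,\gamma)$ with $\gamma<\beta$.
\end{itemize}
Empty lists and repetitions are allowed. Given $x$, inspect the listed cells in
order. If the first unanswered one occurs at step $\xi$, put $m_\theta(x)=\xi$
or $\xi^\bullet$, according as $x$ stops or diverges there. If there is none,
put $m_\theta(x)=|\theta|$.

A family $(\theta_e)$ is \emph{effective} if, for each $j$, the relation ``step
$\omega j+k$ of $\theta_e$ exists and is the list $L$'' is $\Sigma^0_{2j+1}$ in
$e,k,L$.
\end{defi}

A partial assignment of lists to steps, of this complexity, may be cut down to
its longest initial segment which is a schedule. The result is effective,
because the conditions which a step of level $j$ imposes on lower levels are
$\Pi^0_{2j}$. We do this without comment.

We write $\theta|\xi$ for the restriction to steps below $\xi$. The
\emph{position} $p_\xi$ is the total sequence in which $p_\xi(n)$ is the order
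type of the set of cells of component $n$ listed before step $\xi$. So
$p_\xi=p_{|\theta|}$ for $\xi\geq|\theta|$. The following maps on
$C_{\omega l}$ are given by effective schedules.

\begin{description}
\item[Lockstep] $a\otimes b$ lists, at step $\beta$, cell $\beta$ of $a$ and
then cell $\beta$ of $b$. So $a\otimes b$ is $a$ if $\ell(a)\leq\ell(b)$, and
$b$ otherwise.
\item[Positions] Let $\theta$ be effective, with $|\theta|\leq\omega l$. Define
$\pi_\theta:C_{\omega l}\to C_{\omega l}^\omega$ as follows. Step $\gamma$ of
the schedule for component $n$ exists if $\theta$ lists $(n,\gamma)$, first at
step $\xi=\omega j+k$ say, and it lists the input cells $\omega j,\dots,\xi$.
This is a schedule: the lists of $\theta$ are finite, so the cells of component
$n$ of any level below $j$ first occur at unboundedly many steps of that level.
We have
\begin{equation}\label{pos}
\pi_\theta(\xi)=p_\xi,\qquad
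\pi_\theta(\xi^\bullet)_n=
\begin{cases}p_\xi(n)^\bullet&\text{if $\theta$ lists }(n,p_\xi(n)),\\
p_\xi(n)&\text{otherwise.}\end{cases}
\end{equation}
\item[Tickets] Let $1\leq i\leq l$ and let $B=\{e\mid\forall k\,B'(e,k)\}$, with
$B'\in\Sigma^0_{2i-1}$. Take empty lists throughout, and let step
$\omega(i-1)+k$ exist only if $B'(e,k)$. This gives total elements $\tau_e$ with
$\tau_e=\omega l$ for $e\in B$ and $\tau_e<\omega i$ for $e\notin B$. We call
them \emph{tickets} for the $\Pi^0_{2i}$ set $B$.
\end{description}

\subsection{Definability of Schedules}
\begin{prop}\label{chains}
For every $l$ there is an object $W_l$, whose points form the chain
$C_{\omega l}$, with the following properties.
\begin{enumerate}
\item[(a)] For any effective family of schedules of length at most $\omega l$,
the maps $m_\theta:W_l^\omega\to W_l$ are uniformly definable.
\item[(b)] The points of $S_l=\neg W_l$ are all of $C_{\omega l}^+$. The
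inclusion $W_l\to S_l$ and the truncation $S_l\to W_l$ are definable.
\item[(c)] There is a definable map $\guard:W_l\times S_l\to\Sigma$ with
$\guard(\omega l,f)=f(\omega l)$ and
$\guard(\beta,f)=\bigsqcup_{\gamma<\beta}f(\gamma)$ for $\beta<\omega l$.
\end{enumerate}
\end{prop}

The proof is by induction and occupies the rest of this section. Take $W_0$ to
be the empty product, so that $S_0=\Sigma$. Now assume the proposition for
$l=j$, and put $R_j=\neg S_j$. Applying $\neg$ to the maps in (b) gives the
inclusion $S_j\to R_j$ and the truncation $R_j\to S_j$. The one remaining
monotone map on $S_j$ is $\lambda f.f(\omega j)$. So the points of $R_j$ are all
of $C_{\omega j+1}$. Write
\[\zero_j=\omega j,\qquad I_j=\omega j+1,\qquad\one_j=(\omega j)^\bullet.\]
The points $\zero_j,\one_j$ of $S_j$ serve as truth values of level $j$. On
them, the points $\zero_j,I_j,\one_j$ of $R_j$ act as the constant $0$, the
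identity and the constant $1$.

The next lemma lets a term follow a graph which it cannot compute. The term
guesses each edge and carries a ticket for the guess. After a wrong guess the
ticket is an ordinal below $\omega j$, which $\guard$ decreases at every step.

\begin{lem}\label{graph}
Let $\sigma\xrightarrow{n}\sigma'$ be a $\Sigma^0_{2j+1}$ labelled graph on
$\Na$. There is a definable map $(v,w)\mapsto K$ from
$R_j^\omega\times W_j^\omega$ to $S_j^\omega$ with the following property.
Suppose that each $w_n$ is total and $w_n\leq\ell(v_n)$. Then $K_\sigma=\one_j$
if there is a bad path from $\sigma$, and $K_\sigma=\zero_j$ otherwise.

Here a path is \emph{bad} if $w_n=\omega j$ for all its labels $n$, and the
values $v_n$ along it are either $I_j,I_j,\dots$ for ever, or
$I_j,\dots,I_j,\one_j$.
\end{lem}
\begin{proof}
There are an r.e.\ set $Z$ and a definable family of total points
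$\tau_{\sigma n\sigma'z}$ of $W_j$ such that $\sigma\xrightarrow n\sigma'$ iff,
for some $z$, $(\sigma,n,\sigma',z)\in Z$ and
$\tau_{\sigma n\sigma'z}=\omega j$. (For $j=0$ use $Z$, and for $j>0$ use
tickets.) Let $K=\Y\Psi$, where
\[\Psi(K)_\sigma(u)=\zero_j(u)\sqcup\bigsqcup_{(\sigma,n,\sigma',z)\in Z}
\guard\bigl(u\otimes\tau_{\sigma n\sigma'z}\otimes w_n,\
\lambda a.\,v_n(\lambda b.K_{\sigma'}(a\otimes b))\bigr).\]
Let $u$ be total, and consider a term of the join whose first argument $\beta$
is below $\omega j$. We claim that it vanishes if $K_{\sigma'}(\gamma)=0$ for
all $\gamma<\beta$. For such $\gamma$, put
$G=\lambda b.K_{\sigma'}(\gamma\otimes b)$. Then
$G(\gamma^\bullet)=K_{\sigma'}(\gamma)=0$, so $G\sqsubseteq\gamma$. Since
$\gamma<\beta\leq w_n\leq\ell(v_n)$, we get $v_n(G)\sqsubseteq v_n(\gamma)=0$.
The claim follows by (c).

As $\beta\leq u$, induction on $u$ gives $K_\sigma(u)=0$ for all $\sigma$ and
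all $u<\omega j$. Also $K_\sigma\sqsupseteq\zero_j$, so
$K_\sigma\in\{\zero_j,\one_j\}$. Applying the claim at $u=\omega j$ gives
\[K_\sigma(\omega j)=\bigsqcup\{v_n(K_{\sigma'})\mid
\sigma\xrightarrow n\sigma',\ w_n=\omega j\},\]
and each $v_n$ occurring here is $\zero_j$, $I_j$ or $\one_j$. If there is no
bad path from $\sigma$, well-founded induction along the edges with $v_n=I_j$
gives $K_\sigma=\zero_j$. If there is a finite one, induction on its length
gives $K_\sigma=\one_j$. For an infinite bad path $\sigma_0,\sigma_1,\dots$, let
$a_i\in S_j^\omega$ be $\one_j$ at $\sigma_i$ and $\zero_j$ elsewhere. Then
$a_i\sqsubseteq\Psi(a_{i+1})$, so $K_{\sigma_0}=\one_j$ by
Lemma~\ref{context}(2).
\end{proof}

\begin{lem}\label{test}
For an effective family of schedules $\theta$ on $R_j^\omega$ of length at most
$\omega(j+1)$, the maps $[\theta]:R_j^\omega\to\Sigma$ are uniformly definable,
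where $[\theta](v)=1$ iff $m_\theta(v)$ is a divergence or equals $\omega(j+1)$.
\end{lem}
\begin{proof}
Truncate $v$ to $W_j^\omega$ and use (a) to form $u=m_{\theta|\omega j}(v)$ and
$w=\pi_{\theta|\omega j}(u)$. Add a dummy component $*$ with $v_*=I_j$ and
$w_*=u$. Form a path, starting at $\sigma_0$, which runs through the steps of
$\theta$ of level $j$. Each step contributes an edge labelled $*$, followed by
an edge labelled $n$ for each listed cell $(n,\omega j)$. These paths, for all
$\theta$ in the family, form a $\Sigma^0_{2j+1}$ graph. We claim that
$[\theta](v)=\zero_j(u)\sqcup K_{\sigma_0}(\omega j)$.

If $u$ is a divergence, both sides are $1$. Otherwise $w=p_u$, and
Lemma~\ref{graph} applies. If $u<\omega j$, no path from $\sigma_0$ is bad, and
both sides are $0$. If $u=\omega j$, every label $n$ on the path has
$w_n=\omega j$, by the second condition on schedules. So there is a bad path
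exactly when $[\theta](v)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chains} for $l=j+1$]
Define $\view_k(a)\in R_j$ by
\[\view_k(a)=\begin{cases}
a&\text{if }\ell(a)<\omega j,\\
\zero_j&\text{if }\omega j\leq\ell(a)\leq\omega j+k\text{ and $a$ is total},\\
\one_j&\text{if }\omega j\leq\ell(a)\leq\omega j+k\text{ and $a$ is a
divergence},\\
I_j&\text{if }\ell(a)>\omega j+k.\end{cases}\]
Then $\view=(\view_k)_k$ is an order embedding of $C_{\omega(j+1)}$ in
$R_j^\omega$. Its values are eventually constant sequences, and so are
definable.

For $\theta$ as in Lemma~\ref{test}, the map
$\view\circ m_\theta:R_j^\omega\to R_j^\omega$ is uniformly definable. Indeed
$\pr{\view_k(m_\theta(v))}g=[\theta_k](v,g)$ for $g\in S_j\subseteq R_j$, where
$\theta_k$ is the following schedule. Its step $\xi<\omega j$ is that of
$\theta$ followed by cell $\xi$ of $g$. Its steps $\omega j,\dots,\omega j+k$
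are those of $\theta$. Its last step lists cell $\omega j$ of $g$. If one of
these steps of $\theta$ does not exist, $\theta_k$ ends there.

Now let $\theta$ be a schedule on $C_{\omega(j+1)}^\omega$. We translate it to a
schedule $\hat\theta$ on $R_j^{\omega\times\omega}$. Replace $(n,\omega j+k)$ by
cell $\omega j$ of component $(n,k)$. For $i<j$, replace $(n,\omega i+k)$ by the
cells $\omega i,\dots,\omega i+k$ of each of the components $(n,0),\dots,(n,k)$.
The translation preserves effectivity, and
\[m_{\hat\theta}\bigl((\view_k(x_n))_{n,k}\bigr)=m_\theta(x).\]
Let $\mathrm{id}$ list all the cells of a single input, one at each step. Then
$\view\circ m_{\widehat{\mathrm{id}}}$ is a definable idempotent on $R_j^\omega$
whose image is $\view(C_{\omega(j+1)})$. This defines $W_{j+1}$, and the maps
$\view\circ m_{\hat\theta}$ give (a). Listing the cells of a single input from
$R_j$ gives the inclusion $R_j\to W_{j+1}$, and $\view_0$ is the truncation. So
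\[W_j\unlhd S_j\unlhd R_j\unlhd W_{j+1},\]
and we use these inclusions and truncations silently.

For (b), observe that a point $w=(w_k)_k$ of $W_{j+1}\subseteq R_j^\omega$
satisfies
\begin{equation}\label{unfold}
\zero_{j+1}(w)=1\iff\exists k.\ w_k(\zero_j)=1,\qquad
\one_{j+1}(w)=1\iff\forall k.\ w_k(\one_j)=1.
\end{equation}
So $\zero_{j+1}$ is definable, and $a\mapsto\lambda b.\zero_{j+1}(a\otimes b)$
defines the inclusion $W_{j+1}\to S_{j+1}$. The remaining element $\one_{j+1}$
is $[\widehat{\mathrm{id}}]$. Next, let $\iota_{\omega j+k}:S_j\to W_{j+1}$ be
given by the schedule which copies the cells below $\omega j$, then has $k$
empty steps, and then lists cell $\omega j$. It fixes $g$ when
$\ell(g)<\omega j$, and
\begin{equation}\label{iota}
\iota_\beta(\zero_j)=\beta,\qquad\iota_\beta(\one_j)=\beta^\bullet
\qquad(\beta\text{ of level }j).
\end{equation}
Comparing lengths in the definition of the pairing gives
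$f\circ\iota_{\omega j+k}=\view_k(f)$ for all $f\in C^+_{\omega(j+1)}$. Hence
$f\mapsto(f\circ\iota_{\omega j+k})_k$ is the truncation.

For (c), define $u\star w$, for $u\in W_j$ and $w\in W_{j+1}$, by the following
schedule. Step $\beta<\omega j$ lists cell $\beta$ of $u$ and of $w$. Step
$\omega j+k$ lists the cells $\omega j,\dots,\omega j+k+1$ of $w$. Put
$\guard(w,f)=w_0(\lambda u.f(u\star w))$. For total $w=\beta$ this is the join
of the $f(\gamma\star\beta)$ over $\gamma<\min(\beta,\omega j+1)$. Here
$\gamma\star\beta=\gamma$ if $\gamma<\omega j$, while
$\omega j\star(\omega j+k+1)=\omega j+k$ and
$\omega j\star\omega(j+1)=\omega(j+1)$. Since $f$ is monotone, (c) follows.
\end{proof}

We write $X_l$ for $W_l^\omega$.

\section{Stability and Sequentiality}\label{s4}
We next show that terms have moduli. We first use a relation which terms
evidently preserve. It is identified with the stable order in
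Proposition~\ref{termmodel}.

\begin{defi}
A \emph{switch} of level $j$ is a point of $S_j^\omega$ with all its values in
$\{\zero_j,\one_j\}$. For closed terms of pointed type, write $a'\preceq a$ if
there are a term $H$ and finitely many switches $\vec K$ such that
$a'\simeq H[\vec K]$ and $a\simeq H[\vec\zero]$. Here $\vec\zero$ consists of
the constantly $\zero_j$ switches of the same levels. On numerals $\preceq$ is
equality, and on tuples it is defined componentwise.
\end{defi}

This relation is reflexive and is preserved by all terms, and $a'\preceq a$
implies $a\sqsubseteq a'$. In particular $\one_j\preceq\zero_j$.

\begin{lem}\label{stable}
If $f'\preceq f$ and $\vec b'\preceq\vec b$ then
$f'\vec b'=f'\vec b\sqcup f\vec b'$ in $\Sigma$.
\end{lem}
\begin{proof}
Let $M:o$ have two groups of free variables, to be replaced by switches $K$ and
$K'$. By monotonicity it suffices to show that
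\[M[K,\zero]=0\ \text{ and }\ M[\zero,K']=0\quad\text{imply}\quad M[K,K']=0.\]
By \eqref{unfold}, the zero switches are represented by the terms
$\mathsf Z_0=\lambda i.\mho$ and
$\mathsf Z_{j+1}=\lambda iw.?(\lambda n.\,\epsilon\,w\,n\,(\mathsf Z_j\mathtt0))$,
where $\epsilon$ is the idempotent of $W_{j+1}$. The hypotheses imply that
$M[\mathsf Z,\mathsf Z]$ converges. We argue by induction on its rank, for all
$M$, $K$ and $K'$ at once.

If $M$ has no head variable, apply the induction hypothesis to its reducts. A
head variable of level $0$ determines the value of $M$ alone, so that case is
immediate. By symmetry, it remains to treat $M=k\,\mathtt i\,L$, with $k$ of
level $j+1$ in the first group. Add a fresh variable $k'$ of level $j$ to that
group, and put $M_n=\epsilon\,L\,\mathtt n\,(k'\mathtt0)$. Then
$M[\mathsf Z,\mathsf Z]$ reduces to $M_n[\mathsf Z,\mathsf Z]$, which therefore
has smaller rank. By \eqref{unfold}, $M_n[\zero,K']=0$ for all $n$.

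If the switch for $k$ is $\zero_{j+1}$ at $i$, give $k'$ the constant value
$\zero_j$. Then $M_n[K,\zero]=0$ for all $n$, so $M_n[K,K']=0$ for all $n$, and
so $M[K,K']=0$. If it is $\one_{j+1}$, give $k'$ the constant value $\one_j$.
Then $M_n[K,\zero]=0$ for some $n$. So $M_n[K,K']=0$ for that $n$, and again
$M[K,K']=0$ by \eqref{unfold}.
\end{proof}

Read Definition~\ref{model} with the $\Tm_V$ in place of the $E_V$, with closed
terms as the names of arguments and calls, and with $\preceq$ in place of
$\leqs$. A monotone function with a name in this sense is called
\emph{effective}. A function on the points of an object $A$ is effective if its
composite with $\epsilon_A$ is.

\begin{lem}\label{modulus}
Definable functions into $\Sigma$ are effective. If $F$ is effective and $g$ is
a definable map into its domain, then $F\circ g$ is effective. In both cases a
name can be computed from the data.
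\end{lem}
\begin{proof}
Let $M$ be closed and let $a$ be a tuple of arguments. The reduction graph of
$Ma$ gives a code for its value. Now replace the pointed arguments by variables
$x_i$, and reduce with the extra rule $x_i\vec L\to a_i\vec L$. Whenever this
rule is used, record the call $(i,\vec L[a])$. The set $\mathcal Q$ of recorded
calls is r.e. Let $a'\preceq a$.

Since $a\sqsubseteq a'$, the value of a term under the substitution $a'$ cannot
increase along these reductions. Also
$a_i'\vec L[a]\sqsubseteq a_i'\vec L[a']$. Hence
$Ma\sqcup\bigsqcup_{q\in\mathcal Q}a'\cdot q\sqsubseteq Ma'$.

Conversely, suppose that the left side is $0$. We show that $L[a']=0$ for every
reachable term $L$, by induction on the rank of $L[a]$. If $L$ has no head
variable, use its reducts. If $L=x_i\vec L$, that case applied to $a_i\vec L$
gives $a_i\vec L[a']=0$, while $a_i'\vec L[a]=0$ by assumption. As
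$\vec L[a']\preceq\vec L[a]$, Lemma~\ref{stable} gives $a_i'\vec L[a']=0$.

For the composite, let $\mathcal Q$ be a modulus for $F$ at $g(y)$. Take the
union, over $q\in\mathcal Q$, of the moduli at $y$ of the definable functions
$y'\mapsto g(y')\cdot q$. This is a modulus for $F\circ g$ at $y$, because $g$
preserves $\preceq$ and $g(y)\cdot q\sqsubseteq F(g(y))$.
\end{proof}

\subsection{Queries}
For $x\in X_l$ and a set $D$ of cells, define $x^D$ as follows. If there is a
least $\beta\leq\ell(x_n)$ with $(n,\beta)\in D$, then $x^D_n=\beta^\bullet$.
Otherwise $x^D_n=x_n$. We write $x^c$ for $x^{\{c\}}$.

\begin{lem}\label{adddiv}
If $D$ is $\Sigma^1_1$ then $x^D$ is definable, uniformly in $x$ and an index of
$D$, and $x^D\preceq x$. In particular, suppose that $x,x'\in X_l$ and that each
$x'_n$ is either $x_n$ or $\beta^\bullet$ for some $\beta\leq\ell(x_n)$. Then
$x'\preceq x$.
\end{lem}
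\begin{proof}
Apply Lemma~\ref{graph} to a recursive family of trees, with $v_n=I_j$ and
$w_n=\omega j$ for all $n$. We obtain switches $\vec K$, one for each level
$j<l$, such that $K_{n,\beta}=\one_j$ iff $(n,\beta)\in D$, for $\beta$ of level
$j$. Put
\[H(x,\vec K)_n=x_n\sqcup\bigsqcup_{\beta<\omega l}
\bigl(\iota_\beta(K_{n,\beta})\otimes x_n\bigr).\]
By \eqref{iota}, the terms of this join have a greatest element, namely $x^D_n$.
Likewise $H(x,\vec\zero)=x$. For the last assertion, $x'=x^D$ for the
$\Sigma^1_1$ set $D=\{(n,\beta)\mid x'_n(\beta)=1\}$.
\end{proof}

Divergence is a $\Sigma^1_1$ property. However, when a function converges, the
cells which it examines have bounded arithmetical complexity.

\begin{lem}\label{query}
To a name of an effective $F:X_l\to\Sigma$ and a term for $x\in X_l$ one can
assign a set $Q(F,x)$ of cells such that:
\begin{enumerate}
\item for cells $c$ of level $j$, the relation $c\in Q(F,x)$ is
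$\Sigma^0_{2j+1}$ in $c$, the name and the term;
\item if $F(x)=0$ and $D$ is $\Sigma^1_1$, then $F(x^D)=1$ iff $D$ meets
$Q(F,x)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first define a $\Pi^0_{2j}$ predicate $\Top_j$ of closed terms $w$ such that,
whenever $\zero_j(w)=0$, it holds iff $\one_j(w)=1$. Let $\Top_0$ be true. Let
$\Top_{j+1}(w)$ say that, for every $k$, the modulus of $\epsilon\,w\,\mathtt k$
at $\zero_j$ from Lemma~\ref{modulus} contains a call $w'$ with $\Top_j(w')$.
This is $\Pi^0_{2j+2}$. If $\zero_{j+1}(w)=0$, then each $w_k=\epsilon\,w\,\mathtt k$
vanishes at $\zero_j$, by \eqref{unfold}. So each of its calls has
$\zero_j(w')=0$, and $w_k(\one_j)=\bigsqcup_{w'}\one_j(w')$. Correctness follows
by induction and \eqref{unfold}.

Now take $H$ from the previous proof, and the modulus of the effective function
$\vec K\mapsto F(H(x,\vec K))$ at $\vec\zero$. Its calls are pairs $(c,w)$ of a
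cell and an argument for $K_c$. For $c$ of level $j$, put $c\in Q(F,x)$ if there
is a call $(c,w)$ with $\Top_j(w)$. This gives (1). If $F(x)=0$, then
$F(x^D)=\bigsqcup_{(c,w)}K_c(w)$ for the switches representing $D$. Taking
$D=\varnothing$ shows that $\zero_j(w)=0$ for every call, and (2) follows.
\end{proof}

Apply the lemma to $y\mapsto\pr{x_n}{y_0}$, at the constant sequence $\beta$ and
the cell $(0,\beta)$. We obtain the following.

\begin{cor}\label{answers}
To a term for $x\in X_l$ one can assign a set $A(x)$ of cells, uniformly
$\Sigma^0_{2j+1}$ at level $j$, with this property. If $x_n$ does not diverge at
a cell $\leq\beta$, then $(n,\beta)\in A(x)$ iff $x_n$ answers $\beta$.\qed
\end{cor}

\section{Sequential Algorithms from Effective Functions}\label{s5}
We now decompose an effective function on $X_l$ into countably many
deterministic explorations of its argument.

\begin{defi}
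A \emph{thread} is an effective schedule on $X_l$, of length at most $\omega l$,
in which each step $\xi$ lists a single cell $c_\xi$ and no cell is repeated.

A function $F:X_l\to\Sigma$ \emph{follows} step $\xi$ of a thread $\theta$ if
$\xi<|\theta|$, $F(p_\xi)=0$ and $F(p_\xi^{c_\xi})=1$. Let
$\gamma\leq|\theta|$ be the first step which $F$ does not follow. Define
$f_\theta(F)\in C_{\omega l}^+$ to be $\gamma^\bullet$ if $F(p_\gamma)=1$, and
$\gamma$ otherwise.
\end{defi}

By Post's theorem, a thread is specified by $l$ programs, the $j$th having
oracle $\varnothing^{(2j)}$. Cutting down arbitrary such tuples gives one
effective family which contains every thread. Joins over threads refer to this
family.

\begin{prop}\label{decomp}
If $F:X_l\to\Sigma$ is effective, then for all $x\in X_l$,
\[F(x)=\bigsqcup_\theta\pr{f_\theta(F)}{m_\theta(x)}.\]
If $l\geq1$ and $x$ answers no cell of level $l-1$, then threads of length at
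most $\omega(l-1)+1$ suffice.
\end{prop}
\begin{proof}
Suppose that $\pr{f_\theta(F)}{m_\theta(x)}=1$. One possibility is that
$f_\theta(F)=\gamma^\bullet$ and $x$ answers all steps before $\gamma$. Then
$x\sqsupseteq p_\gamma$ and $F(p_\gamma)=1$. The other is that
$m_\theta(x)=\xi^\bullet$ and $F$ follows $\xi$. Then
$x\sqsupseteq p_\xi^{c_\xi}$. In both cases $F(x)=1$ by monotonicity.

Conversely, suppose that $F(x)=1$. We construct a thread $\theta$. Assume that
the steps before $\xi=\omega j+k<\omega l$ have been chosen. A \emph{candidate}
at $\xi$ is a triple $(c,\zeta,z)$ such that $c=(n,p_\xi(n))$ is a cell of level
$j$, $\omega j\leq\zeta\leq\xi$, and $z$ witnesses the $\Sigma^0_{2j+1}$
statement
\[c\in A(x)\cap Q(F,p_\zeta).\]
List the cell of the candidate with the least numerical code. If there is no
candidate, end the thread.

A term for $p_\zeta$ can be computed from an index for the lower levels and the
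finitely many cells chosen before $\zeta$ at level $j$. So candidacy is
decidable in $\varnothing^{(2j)}$, and by induction on $j$ the schedule is
effective. A triple remains a candidate until its cell is listed, and is chosen
at most once. Therefore \emph{the cell of every candidate is eventually listed}.

Let $\delta$ be the smaller of $\ell(f_\theta(F))$ and $\ell(m_\theta(x))$. All
steps before $\delta$ are followed by $F$ and answered by $x$. There are three
cases.

\emph{Case 1: $F(p_\delta)=1$.} Then $f_\theta(F)=\delta^\bullet$, and the
pairing is $1$.

\emph{Case 2: $F(p_\delta)=0$ and $\delta<|\theta|$.} We have
$c_\delta\in Q(F,p_\zeta)$ for some $\zeta\leq\delta$, and $F(p_\zeta)=0$. So
$F(p_\zeta^{c_\delta})=1$ by Lemma~\ref{query}, and $F(p_\delta^{c_\delta})=1$
by monotonicity. Thus $F$ follows $\delta$, and so $x$ does not answer
$c_\delta$. As $c_\delta\in A(x)$, Corollary~\ref{answers} shows that $x$
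diverges there. Hence $m_\theta(x)=\delta^\bullet$, and the pairing is $1$.

\emph{Case 3: $F(p_\delta)=0$ and $\delta=|\theta|$.} Write $p=p_\delta$, so that
$\ell(x_n)\geq p(n)$ for all $n$. The set
$D=\{(n,p(n))\mid x_n\sqsupset p(n)\}$ is $\Sigma^1_1$, since $p$ is
arithmetical and $x_n\sqsupset\beta$ means $x_n(\beta^\bullet)=1$. We have
$p^D\sqsupseteq x$, so $F(p^D)=1$. By Lemma~\ref{query}, there is a cell
$c=(n,p(n))\in D$ with $F(p^c)=1$. Let $j$ be its level.

We claim that $F(p_\xi^c)=1$ for some $\xi<\omega(j+1)$. Suppose not. Take a set
$B$ which is $\Pi^0_{2j+2}$ but not $\Sigma^0_{2j+1}$, and tickets
$\tau_e\in W_l$ for it. The point $y_e=\pi_\theta(\tau_e)$ is $p$ if $e\in B$,
and is $p_\xi$ for some $\xi<\omega(j+1)$ otherwise. In both cases $F(y_e)=0$.
Therefore
\[e\in B\iff F(y_e^c)=1\iff c\in Q(F,y_e).\]
The last condition is $\Sigma^0_{2j+1}$, a contradiction.

Choose such a $\xi$, with $\xi\leq|\theta|$. Since $F(p_\xi)=0$, we have
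$p_\xi^c\neq p_\xi$, and so $p_\xi(n)=p(n)$. This forces $\xi\geq\omega j$, so
$\xi$ has level $j$. Also $c\in Q(F,p_\xi)$. If $x$ answered $c$, then $c$ would
lie in $A(x)$, and would be the cell of a candidate at $\xi$. But $\theta$ never
lists $c$. So $x$ does not answer $c$, and as $c\in D$ it diverges there. Let
$\theta'$ be $\theta|\xi$ followed by $c$. This is a thread, $F$ follows all its
steps, and $m_{\theta'}(x)=\xi^\bullet$. So the pairing for $\theta'$ is $1$.

Finally, if $x$ answers no cell of level $l-1$, we may delete that level from
$A(x)$ without losing the property in Corollary~\ref{answers}. Then
$|\theta|\leq\omega(l-1)$, and $|\theta'|\leq|\theta|+1$.
\end{proof}

It remains to define the $f_\theta(F)$ by terms. We do this twice: from a name
of $F$, and from $F$ as a variable.

\begin{prop}\label{definable}
Every effective $F:X_l\to\Sigma$ is definable, uniformly in a name of $F$.
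\end{prop}
\begin{proof}
Consider the schedule of empty lists whose step $\xi$ exists only if
$\xi<|\theta|$ and $c_\xi\in Q(F,\pi_\theta(\xi))$. These schedules are
effective in $\theta$ and the name of $F$. So their lengths $\tilde f_\theta$
form a uniformly definable point $\tilde f$ of $X_{l+1}$. The set
\[D=\{(\theta,\xi)\mid\xi\leq\omega l,\ F(\pi_\theta(\xi))=1\}\]
is uniformly $\Sigma^1_1$. Let $\gamma$ be the first step of $\theta$ which $F$
does not follow. By Lemma~\ref{query}, $\tilde f_\theta\geq\gamma$, with
equality if $F(p_\gamma)=0$. No $(\theta,\xi)$ with $\xi<\gamma$ lies in $D$.
Hence $\tilde f^D_\theta=f_\theta(F)$, and this sequence is uniformly definable
by Lemma~\ref{adddiv}. Now use Propositions~\ref{chains} and~\ref{decomp}.
\end{proof}

\begin{prop}\label{retract}
The map $F\mapsto(f_\theta(F))_\theta$ from $\neg X_l$ to $S_l^\omega$ is
definable. Moreover $\neg X_l\unlhd S_l^\omega$ and
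$\neg(S_l^\omega)\unlhd X_{l+1}$.
\end{prop}
\begin{proof}
For $\xi\leq\omega l$, put $g_\xi=F\circ\pi_{\theta|(\xi+1)}\in S_l$. This is
definable in $F$, $\theta$ and $\xi$. By \eqref{pos},
$g_\xi(\gamma)=F(p_\gamma)$ for $\gamma\leq\xi$. If also $\gamma<|\theta|$, then
$g_\xi(\gamma^\bullet)\sqsupseteq F(p_\gamma^{c_\gamma})$, with equality when
$\gamma=\xi$. If $\gamma=|\theta|<\omega l$, then
$g_\gamma(\gamma^\bullet)=F(p_\gamma)$. Two facts follow:
\begin{itemize}
\item if $F$ follows step $\gamma$, then every $g_\xi$ with $\xi\geq\gamma$
answers $\gamma$;
\item if $\gamma$ is the first step not followed, then $g_\gamma=f_\theta(F)$.
\end{itemize}
Regard the $g_\xi$ as the components of a point $g$ of $X_{l+1}$, and define a
schedule $\Delta$ of length $\omega l+1$. Its step $\gamma=\omega j+k$ lists the
cells $\omega j,\dots,\gamma$ of $g_\gamma$. It then lists the same cells of
each $g_\xi$ with $\xi=\omega j'+k'\leq\omega l$, $j'>j$ and $k'\leq k$. The two
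facts give $m_\Delta(g)=f_\theta(F)$, so the map is definable.

By Lemma~\ref{modulus} and Proposition~\ref{decomp}, it has the definable left
inverse $f\mapsto\lambda x.\bigsqcup_\theta\pr{f_\theta}{m_\theta(x)}$. This is
the first retraction.

For the second, extend $G\in\neg(S_l^\omega)$ to $F\in\neg X_{l+1}$ by
truncating its argument. Points of $S_l^\omega$ answer no cell of level $l$. So,
by the last part of Proposition~\ref{decomp}, the same formula recovers $G$ from
the $f_\theta(F)$ with $\theta$ restricted to $\omega l+1$ steps. These values
lie in $C^+_{\omega l+1}\subseteq W_{l+1}$.
\end{proof}

\section{Full Abstraction and Universality}\label{s6}
Put $Z_{2l}=S_l^\omega$ and $Z_{2l+1}=X_{l+1}$. Then $Z_n\unlhd Z_{n+1}$, and
Proposition~\ref{retract} says that $\neg Z_n\unlhd Z_{n+1}$.

\begin{lem}\label{types}
Every pointed type of order at most $n$ is a definable retract of $Z_n$.
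\end{lem}
\begin{proof}
Let $A$ be the product of the pointed argument types of $T$. Coding the
numerical arguments by one number gives $T\unlhd(\neg A)^\omega$. If $n=0$, then
$A$ is the empty product and $(\neg A)^\omega=Z_0$. Otherwise
$A\unlhd Z_{n-1}$ by induction, so $T\unlhd Z_n^\omega\cong Z_n$.
\end{proof}

\begin{prop}\label{termmodel}
Let $T$ be a pointed type.
\begin{enumerate}
\item Every effective function on the argument tuples of $T$ is definable,
uniformly in a name.
\item For $F',F\in\Tm_T$, we have $F'\preceq F$ if and only if
$F'(x')=F'(x)\sqcup F(x')$ for all $x'\preceq x$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{types}, the product of the pointed argument types is a retract of
some $X_l$, by maps $\mathsf{inj}$ and $\mathsf{proj}$. Write $\vec n$ for the
numerical arguments, and put $G_{\vec n}=F(\vec n,\mathsf{proj}(-))$. Then
$F(\vec n,x)=G_{\vec n}(\mathsf{inj}\,x)$. If $F$ is effective, then the
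$G_{\vec n}$ are uniformly effective by Lemma~\ref{modulus}, and
Proposition~\ref{definable} gives (1).

One direction of (2) is Lemma~\ref{stable}. For the other, the identity passes
to each pair $G'=G'_{\vec n}$, $G=G_{\vec n}$, and it implies $G\sqsubseteq G'$.
Suppose that $G'$ follows step $\xi$ of a thread. Since
$p_\xi^{c_\xi}\preceq p_\xi$, the identity shows that $G$ follows it too. If
$f_\theta(G')$ is total, then $G\sqsubseteq G'$ shows that $G$ stops at the same
step. So $f_\theta(G')$ is either $f_\theta(G)$, or $\gamma^\bullet$ for some
$\gamma\leq\ell(f_\theta(G))$. By Proposition~\ref{retract} and
Lemma~\ref{adddiv}, the families $(f_\theta(G'_{\vec n}))_{\theta,\vec n}$ and
$(f_\theta(G_{\vec n}))_{\theta,\vec n}$ are definable and are related by
$\preceq$. A single term recovers $F'$ and $F$ from them, so $F'\preceq F$.
\end{proof}

\subsection{Full Abstraction}
\begin{thm}\label{main}
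The effective biorders $E_V$ form a model of $\Lang$, in which both choice
operators denote joins and $\Y$ denotes the $\sqsubseteq$-greatest fixed point
operator. This model has the following properties.
\begin{description}
\item[Adequacy] A closed term $M:o$ must converge if and only if $\sem M=0$.
\item[Full abstraction] For closed terms $M,M'$ of any type, $M\lmust M'$ if and
only if $\sem{M'}\sqsubseteq\sem M$.
\item[Universality] Every element of every $E_V$ is denoted by a closed term.
Indeed, for each pointed $T$ there is a term $\mathsf{def}_T:N\to T$ such that
$\sem{\mathsf{def}_T\,\mathtt e}=F$ whenever $e$ names $F\in E_T$.
\end{description}
\end{thm}
\begin{proof}
By induction on $V$ we construct a bijection $\sem-:\Tm_V\to E_V$ which
preserves and reflects $\sqsubseteq$, identifies $\preceq$ with $\leqs$, and
comes with computable translations in both directions between terms and names.
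For $N$ this is trivial.

Let $T$ be pointed. By induction, its argument tuples and calls in $\Tm$
correspond to those in $E$, together with their orders, their names and the
operation $x\cdot q$. So $E_T$ corresponds to the set of effective functions,
with computable translations of names. Define
$\sem M(\sem{\vec a})=|M\vec a|$. By Lemma~\ref{modulus} this lies in $E_T$, and
a name for it is computable from $M$. The map preserves and reflects
$\sqsubseteq$ by the definition of that order.
Proposition~\ref{termmodel}(1) makes it surjective and provides
$\mathsf{def}_T$. Proposition~\ref{termmodel}(2) identifies $\preceq$ with the
order \eqref{berry}. This completes the induction.

For an open term $M$ and an environment $\rho$, put $\sem M\rho=\sem{M[\vec a]}$,
where the closed terms $\vec a$ denote the values of $\rho$. This is well
defined by Lemma~\ref{context}(1). By construction,
$\sem{ML}\rho=\sem M\rho\,(\sem L\rho)$, and by $\beta$-reduction,
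$(\sem{\lambda x.M}\rho)(d)=\sem M\rho[x\mapsto d]$. The clauses for the
constants follow from their reduction rules and Lemma~\ref{context}(2). So the
usual compositional interpretation exists in the $E_V$ and equals $\sem-$.
Adequacy holds by construction, and full abstraction follows from
Lemma~\ref{context}(1).
\end{proof}

\subsection{Universal Types}
With bounded choice, every pointed type is a definable retract of
$U=N\to o\to o$ \cite{Lai21}. With countable choice, each order needs a new
type. Let $U_0=N\to o$ and $U_{n+1}=N\to U_n\to o$, so that $U_n$ has order $n$.

\begin{thm}\label{strict}
Up to must equivalence, every pointed type of order at most $n$ is a definable
retract of $U_n$, but $U_{n+1}$ is not. Hence $\Lang$ has no universal type for
must testing.
\end{thm}
\begin{proof}
We have $Z_0=U_0$. Also $Z_{n+1}\unlhd(\neg Z_n)^\omega$, since $S_l=\neg W_l$
and $W_{l+1}\unlhd(\neg S_l)^\omega$. So $Z_n\unlhd U_n$ by induction. With
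Lemma~\ref{types}, this proves the first claim and reduces the second to showing
that $Z_{n+1}$ is not a retract of $Z_n$.

We show that $R_l$ is not a retract of $Z_{2l}=S_l^\omega$. This settles the
case $n=2l$. It also settles $n=2l-1$, because $S_l\unlhd X_l$ would give
$R_l\unlhd\neg X_l\unlhd S_l^\omega$.

Suppose that $\mathsf{inj}:R_l\to S_l^\omega$ is definable and has a definable
left inverse. Put $x=\mathsf{inj}(\zero_l)$ and $x'=\mathsf{inj}(I_l)$, so that
$x\sqsubseteq x'$. If $x'\preceq x$ then $I_l\preceq\zero_l$, and
Lemma~\ref{stable} gives
\[1=I_l(\one_l)=I_l(\zero_l)\sqcup\zero_l(\one_l)=0.\]
So $x'\not\preceq x$. By Lemma~\ref{adddiv}, there is then a cell $c$ at which
$x$ stops and which $x'$ answers. Its level $j$ is less than $l$, because
$x'\in S_l^\omega$.

Let $B$ be a $\Sigma^0_{2l+1}$-complete set. Schedules of empty lists give a
definable sequence in $R_l$ with $v_e=I_l$ for $e\in B$ and $v_e=\zero_l$
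otherwise. By Corollary~\ref{answers}, $e\in B$ iff
$c\in A(\mathsf{inj}(v_e))$. This makes $B$ a $\Sigma^0_{2j+1}$ set, a
contradiction.
\end{proof}

\subsection{Non-effective Models}
For $Z\subseteq\Na$, let $g_Z$ be the function of type $U$ such that $g_Z\,n$ is
the identity for $n\in Z$, and is constantly $0$ otherwise. It belongs to the
biorder model of \cite{Lai21}. It is hereditarily weakly continuous in the sense
of that paper, because every directed subset of $\Na$ or of $\Sigma$ has a
greatest element.

\begin{thm}\label{noneff}
There are must equivalent closed terms $M_0,M_1:U\to o$ and a $\Delta^0_2$ set
$Z$ such that $M_0\,g_Z$ must converge and $M_1\,g_Z$ may diverge, when $g_Z$ is
added to the language as a constant. Their denotations in the must testing model
of \cite{Lai21} also differ at $g_Z$. So no restriction of that model which
retains $g_Z$ is fully abstract.
\end{thm}
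\begin{proof}
Let $\mathcal K$ be an infinite recursive binary tree with no recursive path.
Using $\Y$ for $L$, define
\begin{align*}
M_0\,g&=\bigsqcup_n g\,n\,\mho\ \sqcup\ \bigsqcup_n
g\,(2n)\,(g\,(2n+1)\,\Omega),\\
L\,g\,\sigma&=\bigsqcup_{b\,:\,\sigma b\in\mathcal K}
g\,(2|\sigma|+b)\,(L\,g\,(\sigma b)),\qquad
M_1\,g=M_0\,g\sqcup L\,g\,\langle\rangle.
\end{align*}
Let $g$ be a closed term of $\Lang$ with $M_0\,g=0$. Then each $g\,n$ is the
identity or constantly $0$, so $g=g_Z$ for some $Z$. This set is r.e., since
$n\in Z$ iff the modulus of $g\,n$ at $0$ is non-empty. It contains at most one
of $2n$ and $2n+1$, for each $n$. So the nodes $\sigma\in\mathcal K$ with
$2i+\sigma(i)\in Z$ for all $i<|\sigma|$ form an r.e.\ chain. The chain is
finite, as $\mathcal K$ has no recursive path. Finitely many unfoldings now give
$L\,g\,\langle\rangle=0$. Hence $M_0\simeq M_1$.

On the other hand, let $\rho$ be the leftmost infinite path of $\mathcal K$,
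which is $\Delta^0_2$, and put $Z=\{2i+\rho(i)\mid i\in\Na\}$. Then
$M_0\,g_Z$ must converge, while $L\,g_Z\,\langle\rangle$ has an infinite
reduction along $\rho$. In the model of \cite{Lai21}, the denotation of $L$ is
reached by transfinite iteration from the constant $1$, with limits taken
pointwise. By induction, every iterate is $1$ at $g_Z$ and each initial segment
of $\rho$. So $M_1$ takes the value $1$ at $g_Z$, whereas $M_0$ takes the value
$0$.
\end{proof}

\subsection{Further Directions}
The may-and-must preorder is the intersection of the may and must preorders. So
Theorem~\ref{main}, paired with the fully abstract semantics of may testing in
\cite{Lai21}, also gives a fully abstract semantics of may-and-must testing with
countable choice. Some questions remain.
\begin{itemize}
\item Our chains have length $\omega l$ at orders $2l-1$ and $2l$. Laird
conjectures a bound of $\omega+l$ on the proofs of events needed to distinguish
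terms of order at most $2l$ in his sequential algorithms. That is a different
measure, and we have not decided his conjecture.
\item The proof of Proposition~\ref{decomp} uses the fact that there are only
countably many threads. Is there a similar characterization for the language
with a constant $g_Z$ for every $Z\subseteq\Na$?
\item Recursive types have no finite order. Can they be treated by continuing
the chains $W_l$ through the recursive ordinals?
\end{itemize}

\begin{thebibliography}{BBS13}
\bibitem[AP86]{AP86} K.~R. Apt and G.~D. Plotkin. Countable nondeterminism and
random assignment. \emph{Journal of the ACM}, 33(4):724--767, 1986.
\bibitem[BBS13]{BBS13} L.~Birkedal, A.~Bizjak and J.~Schwinghammer. Step-indexed
relational reasoning for countable nondeterminism. \emph{Logical Methods in
Computer Science}, 9(4), 2013.
\bibitem[Ber78]{Ber78} G.~Berry. Stable models of typed $\lambda$-calculi. In
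\emph{Proceedings of ICALP 1978}, LNCS 62. Springer, 1978.
\bibitem[GL18]{GL18} W.~J. Gowers and J.~D. Laird. A fully abstract game
semantics for countable nondeterminism. In \emph{Proceedings of CSL 2018},
LIPIcs 119, pages 24:1--24:18, 2018.
\bibitem[HM99]{HM99} R.~Harmer and G.~McCusker. A fully abstract game semantics
for finite nondeterminism. In \emph{Proceedings of LICS 1999}. IEEE, 1999.
\bibitem[KP93]{KP93} G.~Kahn and G.~D. Plotkin. Concrete domains.
\emph{Theoretical Computer Science}, 121:187--277, 1993.
\bibitem[Lai06]{Lai06} J.~Laird. Bidomains and full abstraction for countable
nondeterminism. In \emph{Proceedings of FoSSaCS 2006}, pages 352--366. Springer,
2006.
\bibitem[Lai21]{Lai21} J.~Laird. Extensional and intensional models for bounded
and unbounded nondeterminism. \emph{Logical Methods in Computer Science},
17(4):11:1--11:37, 2021. arXiv:1710.10203.
\bibitem[LN15]{LN15} J.~Longley and D.~Normann. \emph{Higher-Order
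Computability}. Springer, 2015.
\bibitem[Lon02]{Lon02} J.~Longley. The sequentially realizable functionals.
\emph{Annals of Pure and Applied Logic}, 117:1--93, 2002.
\bibitem[Lon03]{Lon03} J.~Longley. Universal types and what they are good for.
In \emph{Proceedings of ISDT 2001}, pages 25--63. Kluwer, 2003.
\bibitem[Mil77]{Mil77} R.~Milner. Fully abstract models of typed
$\lambda$-calculi. \emph{Theoretical Computer Science}, 4:1--22, 1977.
\bibitem[Rog67]{Rog67} H.~Rogers. \emph{Theory of Recursive Functions and
Effective Computability}. McGraw-Hill, 1967.
\bibitem[TO15]{TO15} T.~Tsukada and C.-H.~L. Ong. Nondeterminism in game
semantics via sheaves. In \emph{Proceedings of LICS 2015}. IEEE, 2015.
\end{thebibliography}
\end{document}
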